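\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact thresholds for stable bright solitons of a spin-orbit-coupled dipolar condensate in a double-lattice with arbitrary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, without a variational approximation, when a quasi-one-dimensional spin-orbit-coupled dipolar Bose-Einstein condensate in a linear and a nonlinear lattice supports stable bright solitons. The two lattice periods may be incommensurate. We prove that there is a critical atom number $N_c$ such that stable solitons exist for every $N>N_c$, while no soliton in the semi-infinite gap has $N\le N_c/2$. An explicit condition on the interactions is necessary and sufficient for $N_c$ to be finite. It shows that, in a nonlinear lattice, an \emph{attractive} dipole-dipole interaction can destroy all solitons in a window of polarization angles. A second condition, complete apart from one doubly degenerate case, decides whether $N_c=0$. Near a harmonic resonance of the two lattices, $N_c$ can vanish linearly in the mismatch, and we obtain the sharp coefficient. For the parameters used in earlier variational work, stable solitons exist at every polarization angle and every atom number, and they can be arbitrarily wide.
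\end{abstract}

\maketitle

\section{\label{sec:1}Introduction}

A bright soliton forms when attraction between atoms balances the dispersion of a matter wave~\cite{Strecker,Khaykovich}. In a Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC)~\cite{Lin}, the dispersion itself can be engineered, which leads to solitons with stripes and nodes~\cite{Xu,Achilleos}.

Condensates of strongly magnetic atoms~\cite{Cr,Dy,Er} add the dipole-dipole interaction (DDI), whose sign in a waveguide is set by the polarization angle~\cite{Sinha}. Cuevas \emph{et al.}~\cite{Cuevas} studied its competition with a uniform contact interaction, and found the existence range of solitons from numerics and limiting arguments. Dipolar solitons with SOC have been investigated in uniform waveguides~\cite{Chiquillo,Adhikari}.

Further control comes from a double-lattice, which combines an optical lattice with a periodically modulated scattering length. For a scalar BEC without DDI, Sakaguchi and Malomed used averaging and numerics to show that a nonlinear lattice produces a threshold norm~\cite{SM05}, and that this threshold disappears when the two periods coincide~\cite{SM10}. Sekh and Talukdar included SOC~\cite{Sekh}. Wang \emph{et al.}~\cite{Wang} then included the DDI. They obtained a stability diagram by applying the Vakhitov-Kolokolov (VK) criterion~\cite{VK} to a sech ansatz, and found only narrow solitons to be stable. Such a calculation cannot establish that solitons exist or exclude them. The VK criterion also misses the drift instability of lattice solitons~\cite{Fibich}.

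Rigorous results are available for simpler problems. They cover stability of energy minimizers in uniform media~\cite{CL}, band-edge solitons of scalar periodic equations~\cite{IW}, and small solitons with Rashba coupling~\cite{Inui}. For almost periodic coefficients, localized solutions have been constructed at fixed frequency, without a stability statement~\cite{STT,CMN}. Our aim is an exact phase diagram for the full model of Ref.~\cite{Wang}, with no small parameter and no relation between the periods. To our knowledge, the existence boundary in a nonlinear lattice, the extinction of solitons by attractive dipoles, the sharp threshold law near resonance, and the stability theorem for incommensurate periods are new.

The text is arranged in the following way. Section~\ref{sec:2} introduces the Gross-Pitaevskii equations (GPE), the dipolar kernel and the linear spectrum. In Sec.~\ref{sec:3} we define the critical atom number, find how it depends on the DDI and on the periods, and then treat the width, nodes and stability of the solitons. Section~\ref{sec:4} gives the conclusions. Two technical estimates are proved in the Appendix.

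\section{\label{sec:2}Model}

The spinor $\Phi=(\Phi_1,\Phi_2)^T$ obeys the GPE of Ref.~\cite{Wang},
\begin{align}
i\partial_t\Phi_j&=(H\Phi)_j-\left[\gamma\rho_j+\beta\rho_{3-j}+D\right]\Phi_j,\label{gpe}\\
H&=p^2/2+(\kappa p+\delta/2)\sigma_z+\Omega\sigma_x+V_0\cos q_lz .
\end{align}
Here $p=-i\partial_z$, $\rho_j=|\Phi_j|^2$ and $\rho=\rho_1+\rho_2$. The constants $\kappa$, $\delta$ and $\Omega$ are the SOC strength, the detuning and the Rabi coupling. The nonlinear lattice is
\begin{equation}
\{\gamma,\beta\}=\{\gamma_0,\beta_0\}+\{\gamma_1,\beta_1\}\cos(q_nz+\varphi),
\end{equation}
and $q_{l,n}=2\pi/\lambda_{l,n}$. Positive $\gamma,\beta$ are attractive. We allow any relative phase $\varphi$ and assume $V_0\Omega\neq0$. After a shift by half a period and a sign change of $\Phi_2$, if needed, we may take $V_0<0$ and $\Omega<0$.

The dipolar potential $D$ is obtained from $\rho$ by the Fourier multiplier
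\begin{equation}
U_f=D_d\left\{1-\tfrac32(1-G)\cos^2\theta-3G\sin^2\theta\right\},
\end{equation}
where $G(k)=\ell^2k^2e^{\ell^2k^2}E_1(\ell^2k^2)$, $E_1$ is the exponential integral, and $\ell$ is a transverse length. Collecting terms gives $U_f=g(3\hat K-2)$, with
\begin{align}
g&=D_d(3\sin^2\theta-1)/2,\\
\hat K(k)&=1-G(k)=\int_0^\infty\frac{te^{-t}\,dt}{t+\ell^2k^2}.
\end{align}
In real space this reads
\begin{align}
D&=-2g\rho+3gK*\rho,\label{D}\\
K(z)&=\frac1{2\ell}\int_0^\infty\sqrt t\,e^{-t-\sqrt t|z|/\ell}dt .
\end{align}
Hence $0<K\le K(0)=\sqrt\pi/(4\ell)$, $\int K=1$ and $\int|z|K<\infty$. Also $0<\hat K\le\min\{1,(\ell k)^{-2}\}$. The DDI is called attractive for $g>0$, that is, above the magic angle $\theta_m=\arcsin(1/\sqrt3)$. Its contact part in Eq.~(\ref{D}) has the opposite sign.

We next describe the bottom $\omega_0$ of the spectrum of $H$. In the plane-wave basis, the Bloch Hamiltonian has negative off-diagonal entries $V_0/2$ and $\Omega$, which connect all basis states. By the Perron-Frobenius theorem~\cite{RS}, its lowest eigenvalue $\omega(k)$ is simple, and the periodic eigenfunction $w_k$ has strictly positive Fourier coefficients. Thus $\omega(k)$ and $w_k$ are analytic, and the higher bands stay a positive distance above $\omega_0$.

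Suppose $\omega(k)-\omega_0$ has zeros of orders $2n_\nu$ at the points $k_\nu$ of the Brillouin zone. For small $s\ne0$, the equation $\omega(k)=\omega_0+s$ has $2n_\nu$ distinct complex roots near each $k_\nu$. They give solutions of $Hu=(\omega_0+s)u$ with distinct Floquet multipliers, and these are linearly independent. The solution space has dimension four. Therefore $\omega$ is not constant and $\sum 2n_\nu\le4$. The band bottom consists of one quadratic minimum, two quadratic minima, or one quartic minimum. We write $u_\nu=e^{ik_\nu z}w_{k_\nu}$ and normalize $\langle|w_k|^2\rangle=1$, where $\langle\cdot\rangle$ is the spatial mean.

Throughout, a \emph{soliton} is a nonzero solution $\Phi(z)e^{-i\mu t}$ with $\Phi$ in the Sobolev space $H^1$ and $\mu<\omega_0$. The symbols $\|\cdot\|$ and $\|\cdot\|_p$ denote the $L^2$ and $L^p$ norms. Constants $C$ do not depend on $\Phi$.

\section{\label{sec:3}Method and result analysis}

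\subsection{\label{sec:3a}Calculus of variations}

The atom number is $N=\|\Phi\|^2$. The energy measured from $\omega_0N$ is $F=A-Q/2$, with
\begin{subequations}
\begin{align}
A(\Phi)&=\int\Phi^\dagger(H-\omega_0)\Phi\,dz,\quad Q(\Phi)=\int\mathcal Q[\Phi]\,dz,\\
\mathcal Q[\Phi]&=\gamma(\rho_1^2+\rho_2^2)+2\beta\rho_1\rho_2+\rho D .
\end{align}
\end{subequations}
Since $\omega(k)=\omega_0$ only at isolated points, $A(\Phi)>0$ for $\Phi\ne0$. The quantity $N+A$ is equivalent to $\|\Phi\|_{H^1}^2$. From $\|\Phi\|_\infty^2\le\|\Phi\|\|\Phi'\|$ we get
\begin{equation}
|Q|\le C\|\Phi\|_4^4\le CN^{3/2}(N+A)^{1/2}.\label{GN}
\end{equation}
Bounds on $N$ and $F$ therefore bound the $H^1$ norm. The nonlinearity is locally Lipschitz on $H^1$, so the standard theory~\cite{Caz} gives global solutions of Eq.~(\ref{gpe}) that conserve $N$ and $F$.

Let $e(N)$ be the infimum of $F$ at atom number $N$. In the spirit of Weinstein's excitation threshold~\cite{Weinstein}, we define $N_c\in[0,\infty]$ by
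\begin{equation}
\frac1{N_c}=\sup_{\Phi\neq0}\frac{\max\{Q(\Phi),0\}}{2\|\Phi\|^2A(\Phi)}.\label{Nc}
\end{equation}
The quotient does not depend on the amplitude of $\Phi$. Hence $e(N)<0$ if and only if $N>N_c$.

For any soliton, multiplying the stationary GPE by $\Phi^\dagger$ and integrating gives
\begin{equation}
(\mu-\omega_0)N=A-Q=2F-A .\label{mu}
\end{equation}
So $Q>A$, and Eq.~(\ref{Nc}) implies
\begin{equation}
N>N_c/2\quad\text{for every soliton}.\label{half}
\end{equation}
This includes unstable and excited solitons. Section~\ref{sec:3e} shows that stable solitons exist for every $N>N_c$. The phase diagram is thus governed by $N_c$.

We shall also use a scaling inequality. If $\|\Phi\|^2=\sigma N$ with $0<\sigma\le1$, then $A\ge0$ gives
\begin{equation}
F(\Phi)\ge\sigma^2F(\Phi/\sqrt\sigma)\ge\sigma^2e(N).\label{scale}
\end{equation}

\subsection{\label{sec:3b}Influence of the DDI on the threshold}

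At fixed $\rho$, the contact energy is
\[
\tfrac12(\gamma+\beta)\rho^2+\tfrac12(\gamma-\beta)(\rho_1-\rho_2)^2 .
\]
Its maximum over the spin polarization is $b\rho^2$, where $b(z)=\max\{\gamma,(\gamma+\beta)/2\}$. We introduce the operator $Tf=(b-2g)f+3gK*f$ and the number
\begin{equation}
\Lambda(g)=\sup_{f\ge0,\ \|f\|=1}\int fTf\,dz .
\end{equation}
If $\Lambda\le0$, then $Q\le\int\rho T\rho\le0$ for every $\Phi$. If $\Lambda>0$, choose $f\geq0$ with $\int fTf>0$ and split it optimally into $\rho_1+\rho_2$. Approximating $\sqrt{\rho_j}$ in $L^4$ by smooth functions gives a state with $Q>0$. So $N_c$ is finite exactly when $\Lambda>0$.

For $g\le0$, the nonlocal term is nonpositive. It is bounded in modulus by $3|g|K(0)\|f\|_1^2$, which tends to zero when $f$ concentrates at a maximum of $b$. Hence $\Lambda=b_{\max}-2g$.

For $g>0$, replacing $f$ by $|f|$ does not lower $\int fTf$, so $\Lambda$ is the top of the spectrum of $T$. The kernel of $K*$ at any quasimomentum is dominated in modulus by its kernel at zero quasimomentum. The top can therefore be computed on $\lambda_n$-periodic functions.

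Suppose that $\gamma-\beta$ does not change sign, as in Ref.~\cite{Wang}. Then $b=b_0+b_1\cos(q_nz+\varphi)$. In the Fourier basis, $\Lambda=b_0-2g+s$, where $s$ is the top of the spectrum of the tridiagonal matrix
\begin{equation}
J_{n,n}=3g\hat K(nq_n),\quad J_{n,n\pm1}=|b_1|/2,\quad n\in\mathbb Z .\label{J}
\end{equation}
Write $J=J_0+W$ with $W$ diagonal. For $s>|b_1|$, the diagonal entries of $(s-J_0)^{-1}$ equal $(s^2-b_1^2)^{-1/2}$. Keeping only $W_{00}=3g$ gives $s^2\ge b_1^2+9g^2$. Since $W$ is compact, $s$ is then an eigenvalue. The positive operator $W^{1/2}(s-J_0)^{-1}W^{1/2}$ consequently has the eigenvalue one, so its trace is at least one. This gives
\begin{align}
&\sqrt{b_1^2+9g^2}\le s\le\sqrt{b_1^2+9S^2g^2},\label{bounds}\\
&S=\sum_n\hat K(nq_n)\le1+\frac{\lambda_n^2}{12\ell^2}.
\end{align}

\emph{Result 1.} The threshold $N_c$ is finite if and only if $\Lambda>0$. If $\Lambda\le0$, there is no soliton at any atom number. For $g\le0$, $\Lambda=b_{\max}-2g$. For $g>0$ and sinusoidal $b$, $\Lambda=b_0-2g+s$, with $s$ the largest eigenvalue of the matrix~(\ref{J}).

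This boundary is independent of $\kappa$, $\Omega$, $\delta$ and the linear lattice. For $b_1=0$ and $g>0$ it reduces to $b_0+g>0$, the condition proposed in Ref.~\cite{Cuevas}, and attractive dipoles always help.

A nonlinear lattice changes this. For $b_1\ne0$, Eq.~(\ref{bounds}) shows that $\Lambda=b_{\max}-2g+O(g^2)$ on the attractive side too. Take $-|b_1|<b_0<0$, so that $\Lambda>0$ for all $g\le0$. As a supremum of affine functions, $\Lambda(g)$ is convex, and $\{g:\Lambda\le0\}$ is an interval. Solving the quadratic inequalities from Eq.~(\ref{bounds}) gives
\begin{align}
&[g_-(S),g_+(S)]\subset\{\Lambda\le0\}\subset[g_-(1),g_+(1)],\\
&g_\pm(S)=\frac{-2b_0\pm\sqrt{9S^2b_0^2-(9S^2-4)b_1^2}}{9S^2-4},
\end{align}
provided that $|b_0|\ge|b_1|\sqrt{1-4/(9S^2)}$. Both roots are positive. For every period $\lambda_n$, there is thus a range of $b_0$ in which attractive dipoles first destroy all solitons and then restore them. The short-range part of the DDI fills in the narrow attractive wells of the nonlinear lattice before the long-range part can bind the atoms.

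As an example, take $\gamma_0=\beta_0=-0.9$, $\gamma_1=\beta_1=D_d=1$ and $\lambda_n\le\ell/2$. The formulas give $N_c<\infty$ for $0\le\theta\le37.5^\circ$ and for $61.8^\circ\le\theta\le90^\circ$. There is no soliton for $37.6^\circ\le\theta\le59.3^\circ$. The whole window lies above $\theta_m\approx35.3^\circ$.

\subsection{\label{sec:3c}Influence of the lattice periods}

Whether $N_c$ vanishes is decided by the Bloch waves at the band bottom. For $c=(c_\nu)$, set
\begin{equation}
\bar{\mathcal Q}(c)=\Big\langle\mathcal Q\Big[\sum_\nu c_\nu u_\nu\Big]\Big\rangle,\qquad
\Gamma=\max_{|c|=1}\bar{\mathcal Q}(c).
\end{equation}
Effective couplings of this type are familiar from envelope theory~\cite{SM10,IW}. Here we need an error bound that holds for all states, not only for slowly varying ones.

Write $\Phi=\sum a_\nu(z)u_\nu+r$ and $B=\|a'\|^2+\|r\|_{H^1}^2$. The Appendix proves that, for any such representation,
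\begin{equation}
\Big|Q(\Phi)-\int\bar{\mathcal Q}(a(z))dz\Big|\le C\big(\|a\|_6^3B^{1/2}+\|r\|^2B\big).\label{env}
\end{equation}
It also shows that every $\Phi$ has a representation with $\|a\|\le\|\Phi\|$, $\|r\|\le2\|\Phi\|$ and
\begin{subequations}\label{rep}
\begin{align}
&B\le CA\quad\text{(quadratic minima)},\\
&\|a''\|^2\le CA,\ \ B\le C(A+\|\Phi\|A^{1/2})\ \ \text{(quartic)}.
\end{align}
\end{subequations}
Because $\|a\|_6^3\le\|a\|^2\|a'\|$, the error in Eq.~(\ref{env}) is then at most $C\|\Phi\|^2B$.

Suppose $\Gamma>0$. Take $\Phi=\chi(z/L)u$, where $u=\sum c_\nu u_\nu$ attains $\Gamma$ and $\chi$ is real, smooth and compactly supported. Since $Hu=\omega_0u$, we have
\[
A=\tfrac12\int|\partial_z\chi(z/L)|^2|u|^2dz=O(1/L).
\]
Also $\|\Phi\|^2=O(L)$, and Eq.~(\ref{env}) gives $Q=\Gamma L\int\chi^4+O(1)$. The quotient~(\ref{Nc}) diverges as $L\to\infty$, so $N_c=0$.

Suppose $\Gamma\le0$ and the minima are quadratic. Equations~(\ref{env}) and (\ref{rep}) give $Q\le C\|\Phi\|^2A$, so $N_c>0$.

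Suppose $\Gamma<0$ and the minimum is quartic. Normalize $\|\Phi\|=1$. For $A\ge1$, Eq.~(\ref{GN}) gives $Q\le CA$. For $A\le1$ we have $B\le CA^{1/2}$ and $\|r\|^2B\le CA$. Put $Y=\|a\|_4^4$. We use $\|a\|_6^3\le Y^{1/2}\|a\|_\infty$ and the Gagliardo-Nirenberg inequality $\|a\|_\infty\le C\|a\|_4^{6/7}\|a''\|^{1/7}$. Together with Young's inequality, they give
\[
Q\le-|\Gamma|Y+CY^{5/7}A^{9/28}+CA\le CA^{9/8}+CA .
\]
Again $N_c>0$.

\emph{Result 2.} If $\Gamma>0$, then $N_c=0$. If $\Gamma<0$, then $N_c>0$. If $\Gamma=0$ and the band minima are quadratic, then $N_c>0$.

We now consider a single quadratic minimum, $\omega(k)\simeq\omega_0+(k-k_1)^2/2M$. In the next formula $\rho_j$ are the densities of $u_1$, which are even and periodic, and $\hat\rho_n$ are the Fourier coefficients of their sum. For $m\ge1$, define
\begin{subequations}
\begin{align}
\Gamma_0={}&\langle\gamma_0(\rho_1^2+\rho_2^2)+2\beta_0\rho_1\rho_2\rangle\nonumber\\
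&+g\sum_n[3\hat K(nq_l)-2]|\hat\rho_n|^2,\\
\Gamma_m={}&\langle[\gamma_1(\rho_1^2+\rho_2^2)+2\beta_1\rho_1\rho_2]\cos mq_lz\rangle .
\end{align}
\end{subequations}
Then $\Gamma=\Gamma_0+\Gamma_m\cos\varphi$ when $q_n=mq_l$, and $\Gamma=\Gamma_0$ at all other ratios, rational or not. All Fourier coefficients of $w_k$ are positive. Hence $\Gamma_m\neq0$ for \emph{every} $m$ whenever $\gamma_1\beta_1\ge0$ and $(\gamma_1,\beta_1)\ne0$.

Let $q_n=mq_l+\Delta$ with $0<|\Delta|\le q_l/2$. As shown in the Appendix, we have uniformly in $\Delta$ and $\varphi$
\begin{equation}
Q=\int[\Gamma_0+\Gamma_m\cos(\Delta z+\varphi)]|a|^4dz+O(\|\Phi\|^2A).\label{beat}
\end{equation}
For $-1<\xi\le0$, define the parameter-free function
\begin{equation}
\frac1{\mathcal N(\xi)}=\sup_{f\ne0}\frac{\int(\xi+\cos x)|f|^4dx}{\|f\|^2\|f'\|^2}.\label{univ}
\end{equation}
The supremum is positive, as one sees by taking $f$ supported near $x=0$. It is finite because integration by parts gives $\int\cos x|f|^4\le4\|f\|_6^3\|f'\|\le4\|f\|^2\|f'\|^2$.

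Assume $\xi=\Gamma_0/|\Gamma_m|\in(-1,0]$. Rescaling $z$ bounds the integral in Eq.~(\ref{beat}) by $|\Gamma_m|\|a\|^2\|a'\|^2/(\mathcal N|\Delta|)$. The envelope $a$ is constructed with wave numbers at most $\eta$, where $\eta$ is any small number, and $A\ge(1-C\eta)\|a'\|^2/2M$. Therefore
\[
\frac1{N_c}\le\frac{M|\Gamma_m|}{(1-C\eta)\mathcal N|\Delta|}+C_\eta .
\]
We let $\Delta\to0$ and then $\eta\to0$.

For the opposite bound, choose a nearly optimal $f$ in Eq.~(\ref{univ}) with compactly supported Fourier transform. Put $a(z)=f(\Delta z+\varphi)$, adding $\pi$ to $\varphi$ if $\Gamma_m<0$. Let $\Phi$ be the lowest-band wave packet with envelope $a$, as defined in the Appendix. Then $\|\Phi\|=\|a\|$ and $A=[1+O(\Delta)]\|a'\|^2/2M$. Equation~(\ref{beat}) now gives the matching lower bound on $1/N_c$.

\emph{Result 3.} For a single quadratic minimum and $-|\Gamma_m|<\Gamma_0\le0$,
\begin{equation}
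N_c=\frac{\mathcal N(\Gamma_0/|\Gamma_m|)}{M|\Gamma_m|}\,|q_n-mq_l|\,[1+o(1)]
\end{equation}
as $q_n\to mq_l$ with $q_n\ne mq_l$, uniformly in $\varphi$.

The resonance mechanism is that of Ref.~\cite{SM10}. Result 3 proves it at every harmonic, with SOC and DDI, and gives the sharp coefficient.

Finally, we evaluate the sign of $\Gamma$ for the parameters of Ref.~\cite{Wang}:
\begin{gather}
\gamma_0=\beta_0=2,\quad\gamma_1=\beta_1=0.5,\quad D_d=3,\nonumber\\
V_0=-4,\quad\lambda_l=0.65,\quad\kappa=-2 .\label{par}
\end{gather}
The other parameters are arbitrary. A constant spinor shows that $\omega_0\le-(\Omega^2+\delta^2/4)^{1/2}$. Combining this with the pointwise bound $\big||u_1|'\big|\le|(p+\kappa\sigma_z)u_1|$ gives $\langle(|u_1|')^2\rangle\le\kappa^2+2|V_0|=12$.

Write $|u_1|=\bar u+v$ with $\langle v\rangle=0$ and $0\le\bar u\le1$. Fourier series give $\langle v^2\rangle\le12/q_l^2<0.129$ and $\|v\|_\infty^2\le\lambda_l^2\langle v'^2\rangle/12\le0.65^2$. For $\rho=|u_1|^2$ it follows that
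\[
\langle\rho^2\rangle-1\le\langle(\rho-\bar u^2)^2\rangle\le2.65^2\langle v^2\rangle<1 .
\]
We also have $1\le\langle\rho K*\rho\rangle\le\langle\rho^2\rangle$, $\gamma\ge3/2$ and $-3/2\le g\le3$. For $g\le0$, these give $\Gamma\ge\langle(\gamma+g)\rho^2\rangle>0$. For $g>0$, they give $\Gamma\ge(3/2-2g)\langle\rho^2\rangle+3g>0$. Thus $N_c=0$ \emph{at every polarization angle} for the parameters~(\ref{par}).

\subsection{\label{sec:3d}Width and nodes}

We measure the width by $w=N^2/\int\rho^2$. For a density $\mathrm{sech}^2(z/z_0)$, this is $w=3z_0$.

First let $N_c=0$ and $N\to0$. If $F(\Phi)<0$, Eq.~(\ref{GN}) shows that $\psi=\Phi/\sqrt N$ has $A(\psi)\le CN$. By Eq.~(\ref{rep}), $B\to0$ for $\psi$, and so $\|\psi\|_4\to0$. Hence $w\to\infty$ for all states of negative energy.

Next let $g>0$ and $2g>b_{\max}$. Every soliton has $Q>0$, so $(2g-b_{\max})\int\rho^2<3gK(0)N^2$. At every atom number, therefore,
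\begin{equation}
w>\frac{4\ell\,(2g-b_{\max})}{3\sqrt\pi\,g}.
\end{equation}
Strong dipolar attraction imposes a \emph{minimum} width.

Now let $h=b_{\max}-2g>0$ and $N\to\infty$. Consider states with $F\le e(N)+1$, and set $\psi(y)=\Phi(y/N)/N$, so that $\|\psi\|=1$. The SOC, potential and nonlocal terms are of lower order, and
\[
\frac F{N^3}\ge\frac12\|\psi'\|^2-\frac12\int[b(y/N)-2g]|\psi|^4dy-\frac{C(1+\|\psi'\|)}N .
\]
At unit norm, the functional $(\|f'\|^2-h\|f\|_4^4)/2$ has minimum $-h^2/24$, attained at $f_h=(\sqrt h/2)\,\mathrm{sech}(hy/2)$. Its minimizing sequences converge in $H^1$ up to translation~\cite{CL}. Placing $f_h$ at a maximum of $b$, with the optimal constant spinor, gives $e(N)/N^3\le-h^2/24+o(1)$. So $|\psi|$ is a minimizing sequence, and $\int[b_{\max}-b(y/N)]|\psi|^4dy\to0$. These states concentrate at maxima of $b$, with
\begin{equation}
w=\frac6{hN}[1+o(1)].\label{narrow}
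\end{equation}

As for nodes, the total density of a local minimizer of $F$ at fixed $N$ never vanishes. Suppose $\Phi(z_0)=0$, and multiply $\Phi$ by a small constant phase on $z>z_0$. The new state is close to $\Phi$ in $H^1$ and has the same $N$ and $F$, so it is also a local minimizer. Both states solve the stationary GPE and are continuously differentiable, which forces $\Phi'(z_0)=0$. With the mean fields regarded as given coefficients, the GPE is a linear ordinary differential equation. It follows that $\Phi\equiv0$, a contradiction. The nodes discussed in Refs.~\cite{Xu,Sekh,Wang} are zeros of real and imaginary parts, and in a minimizer they never all coincide.

\subsection{\label{sec:3e}Stability region}

We call a set of solitons \emph{orbitally stable} if every solution that starts sufficiently close to it in $H^1$ stays close to it for all time. For incommensurate periods, a minimizing sequence may drift to infinity in search of a better alignment of the lattices. The argument of Ref.~\cite{CL} then produces no solution. We combine it with the limiting problems of almost periodic theory~\cite{STT} and with a constraint on the center, a device also used for slowly varying coefficients~\cite{Li}.

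Fix $N>N_c$ and write $e=e(N)<0$. Define the center $X(\Phi)$ as the unique root of $\int\tanh(z-X)\rho\,dz=0$. It is continuous on $L^2\setminus\{0\}$, moves with translations, and does not depend on the amplitude.

Give the two lattices phases $\alpha=(\alpha_l,\alpha_n)$ and denote the energy by $F_\alpha$. The actual system has $\alpha^0=(0,\varphi)$. The translation $\Phi\to\Phi(\cdot+x)$ changes $\alpha$ to $\alpha+xq$, where $q=(q_l,q_n)$. Let $\mathbb T$ be the closure of the line $\alpha^0+xq$ in the torus of phases. The energy is Lipschitz in $\alpha$, uniformly on bounded subsets of $H^1$. Hence $e$ is the same for all $\alpha\in\mathbb T$, and
\begin{equation}
\mathcal P(\alpha)=\inf\{F_\alpha(\Phi):\|\Phi\|^2=N,\ X(\Phi)=0\}-e
\end{equation}
is continuous and nonnegative. The function $P(x)=\mathcal P(\alpha^0+xq)$ is the least excess energy of a state centered at $x$.

The Appendix proves the following compactness property. If $\alpha_n\in\mathbb T$, $\|\Phi_n\|^2=N$, $X(\Phi_n)=0$ and $F_{\alpha_n}(\Phi_n)\to e$, then a subsequence of $(\alpha_n,\Phi_n)$ converges in $\mathbb T\times H^1$. It has three consequences:
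\begin{enumerate}
\item[(i)] The set $\mathcal K$ of centered minimizers of all the $F_\alpha$, $\alpha\in\mathbb T$, is compact and nonempty.
\item[(ii)] $P(x)=0$ exactly when the actual system has a ground state centered at $x$.
\item[(iii)] For each $d>0$ there is $\epsilon>0$ such that any state with $|\|\Phi\|^2-N|<\epsilon$ and $F<e+\epsilon$ lies, after recentering, within $H^1$ distance $d$ of $\mathcal K$.
\end{enumerate}
By the conservation laws, (iii) persists for all time.

If $P\equiv0$, there is a ground state at every position. Suppose instead that $P\not\equiv0$. For small $P_*,y_*>0$, the set of $\alpha$ with $\mathcal P(\alpha+yq)>P_*$ for all $|y|\le y_*$ is open and nonempty. We call $x$ a \emph{barrier} if $\alpha^0+xq$ belongs to this set.

Choose $d$ so small that every $\Psi$ within distance $d$ of $\mathcal K$ has $|X(\Psi)|<y_*$ and $\|\Psi\|^2>N/3$. Then choose $\epsilon<\min\{P_*,|e|/2\}$ as in (iii). The line $\alpha^0+xq$ visits each nonempty open subset of $\mathbb T$ with bounded gaps in $x$. So there are infinitely many disjoint closed intervals $I$, with bounded lengths and gaps, that end at barriers and contain a point where $P<\epsilon$. For such an interval,
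\[
e_I=\inf\{F(\Phi):\|\Phi\|^2=N,\ X(\Phi)\in I\}<e+\epsilon .
\]

Let $\Phi_n$ be a minimizing sequence for $e_I$. Along a subsequence, $\Phi_n\rightharpoonup\Phi$ weakly in $H^1$ and $X(\Phi_n)\to x_\infty$. The barriers keep $x_\infty$ at distance at least $y_*$ from the ends of $I$. By (iii) and the compactness of $\mathcal K$, the state $\Phi(\cdot+x_\infty)$ is within distance $d$ of $\mathcal K$. Thus $X(\Phi)$ lies in the interior of $I$, and $\|\Phi\|^2=\sigma N$ with $\sigma>1/3$.

The state $\Phi/\sqrt\sigma$ is admissible for $e_I$. Equation~(\ref{scale}) and the splitting formula~(\ref{split}) therefore give
\[
e_I\ge\sigma^2e_I+(1-\sigma)^2e .
\]
If $\sigma<1$, this means $(1+\sigma)e_I\ge(1-\sigma)e$. Since $e_I<e/2<0$, it would force $\sigma\le1/3$. Hence $\sigma=1$. Then $Q(\Phi_n-\Phi)\to0$ by Eq.~(\ref{GN}), and $F(\Phi)\ge e_I$. Equation~(\ref{split}) yields $A(\Phi_n-\Phi)\to0$, so the convergence is strong.

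The minimizers for $e_I$ thus form a nonempty compact set $\mathcal S_I$. Their centers are interior to $I$, so they are local minimizers at fixed $N$ and solve the stationary GPE. Equation~(\ref{mu}) gives $\mu<\omega_0$.

To prove stability, let $\Phi_n(t)$ be solutions whose initial data approach $\mathcal S_I$, and multiply each by a constant so that its atom number is $N$. The resulting energies tend to $e_I<e+P_*$, uniformly in $t$. The centers move continuously and cannot reach a barrier. For any times $t_n$, the rescaled states $\Phi_n(t_n)$ therefore form a minimizing sequence for $e_I$. By the preceding argument they approach $\mathcal S_I$.

\emph{Result 4.} Let $N>N_c$, with arbitrary periods and relative phase. Then Eq.~(\ref{gpe}) has infinitely many solitons with atom number $N$, and one of the following holds.

(a) \emph{Pinning.} For every $\epsilon>0$ there are infinitely many disjoint, compact, orbitally stable sets of solitons with $F<e(N)+\epsilon$. They occur along the waveguide with bounded gaps.

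(b) \emph{Sliding.} Every point is the center of a ground state. These solitons are stable up to translation, in the sense of (iii).

If $b$ is not constant and $b_{\max}>2g$, case (a) holds for all large $N$, because low-energy states then concentrate at maxima of $b$. For commensurate periods, $P$ is periodic and attains zero, so true ground states exist in both cases.

Results 1, 2 and 4 give the phase diagram:
\begin{center}
\begin{tabular}{ll}
\hline\hline
$\Lambda\le0$ & no soliton at any $N$\\
$\Lambda>0$, $\Gamma<0$ & stable solitons for $N>N_c>0$\\
$\Gamma>0$ & stable solitons at every $N$\\
\hline\hline
\end{tabular}
\end{center}
The parameters~(\ref{par}) belong to the last row for every $\theta$. By Sec.~\ref{sec:3d}, the stable solitons become arbitrarily wide as $N\to0$. The upper limit on the stable width found in Ref.~\cite{Wang} is therefore not a property of Eq.~(\ref{gpe}).

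We can also compare with the VK criterion. Let $\psi_1,\psi_2$ be ground states at $N_c<N_1<N_2$, rescaled to unit norm. Testing each in the other's minimization problem gives $Q(\psi_2)\ge Q(\psi_1)>0$. By Eq.~(\ref{scale}), $e(N)/N$ is strictly decreasing above $N_c$. Since $\mu-\omega_0=e(N)/N-NQ(\psi)/2$, we obtain $\mu_2<\mu_1$. Stable ground states thus have $\mu$ decreasing with $N$. This agrees with the sign used in Ref.~\cite{Sekh} and is opposite to the sign stated in Ref.~\cite{Wang}.

\section{\label{sec:4}CONCLUSION}

We have derived an exact phase diagram for bright solitons of a spin-orbit-coupled dipolar BEC in a double-lattice. The number $\Lambda$ decides whether solitons exist at all, and the number $\Gamma$ decides whether they need a minimum atom number. Above $N_c$, stable solitons exist for any ratio of the periods. The analysis predicts two effects that can be tested by tuning a single parameter. Tilting the dipoles into the attractive range can remove and then restore all solitons. Tuning the nonlinear lattice toward a harmonic of the linear one can lower the threshold linearly to zero.

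Some questions remain open. We have not decided whether $N_c$ vanishes when the band minimum is quartic and $\Gamma=0$ simultaneously. We have not classified solitons with $N_c/2<N\le N_c$, excluded sliding for all parameters, or proved uniqueness within a stable set. Solitons in finite gaps and three-dimensional collapse lie outside this study.

\section*{APPENDIX: Envelope estimate and compactness}
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\emph{Decomposition.} Write $\Phi=(2\pi)^{-1/2}\int e^{ikz}\phi_k\,dk$ over a Brillouin zone, with periodic $\phi_k$. Fix a small $\eta$. Set $\hat a_\nu(k)=\langle w_{k_\nu+k}^\dagger\phi_{k_\nu+k}\rangle$ for $|k|\le\eta$, and $\hat a_\nu=0$ otherwise. The lowest-band packet with envelope $a$ is
\begin{equation}
\Phi_a=\frac1{\sqrt{2\pi}}\sum_\nu\int\hat a_\nu(k)e^{i(k_\nu+k)z}w_{k_\nu+k}\,dk .
\end{equation}
It is a spectral projection of $\Phi$, so $\|a\|=\|\Phi_a\|\le\|\Phi\|$ and
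\begin{equation}
A(\Phi)\ge A(\Phi_a)=\sum_\nu\int[\omega(k_\nu+k)-\omega_0]|\hat a_\nu|^2dk .\label{Aa}
\end{equation}
The remainder $\Phi-\Phi_a$ has energies bounded away from $\omega_0$, so $\|\Phi-\Phi_a\|_{H^1}^2\le C_\eta A$.

Replacing $w_{k_\nu+k}$ by $w_{k_\nu}$ turns $\Phi_a$ into $\sum a_\nu u_\nu$, which also has norm $\|a\|$. The change is at most $C\|a'\|$ in $H^1$, because $w_k$ is smooth in $k$. Thus $\|r\|\le2\|\Phi\|$ and $B\le C_\eta(A+\|a'\|^2)$. Equation~(\ref{Aa}) bounds $\|a'\|^2$ by $CA$ for quadratic minima. For a quartic minimum it bounds $\|a''\|^2$ by $CA$, and $\|a'\|^2\le\|a\|\|a''\|$. This proves Eq.~(\ref{rep}).

\emph{Proof of Eq.~(\ref{env}).} The quadrilinear form behind $Q$ is bounded by one $L^2$ norm times three $L^6$ norms, by the H\"older and Young inequalities. All terms containing $r$ are therefore bounded by
\[
C\|r\|(\|a\|_6^3+\|r\|_6^3)\le C(\|a\|_6^3B^{1/2}+\|r\|^2B).
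\]

In the remaining nonlocal term, let $\Pi=a_\nu a_{\nu'}^*$ and let $f$ be a product of Bloch waves. Then
\begin{equation}
\|K*(\Pi f)-\Pi\,K*f\|_{3/2}\le\|f\|_\infty\|\Pi'\|_{3/2}\int|y|K\,dy .
\end{equation}
The right side is at most $C\|a\|_6\|a'\|$, and the other density factor has $L^3$ norm at most $C\|a\|_6^2$. So the envelopes can be taken outside the convolution with error $C\|a\|_6^3\|a'\|$.

What is left is a finite sum of quartic monomials in $a$ and $a^*$. Each is multiplied by a function $e^{i\zeta z}f(z)$, with $\zeta$ real and $f$ continuous and $\lambda_l$-periodic. After its mean is subtracted, such a function has a bounded primitive. This is clear for $\zeta\in q_l\mathbb Z$, and follows by summing a geometric series otherwise. Integration by parts replaces each function by its mean, with error $C\int|a|^3|a'|\le C\|a\|_6^3\|a'\|$. This proves Eq.~(\ref{env}).

Only this last step depends on $q_n$. For a single minimum and $q_n=mq_l+\Delta$, the nonlinear lattice contributes the coefficient $\mathrm{Re}[e^{i(\Delta z+\varphi)}f(z)]$, where $f$ is smooth and periodic with mean $\Gamma_m$. The function $e^{i\Delta z}(f-\Gamma_m)$ has a primitive bounded by $\sum_{n\ne0}|\hat f_n|/|nq_l+\Delta|$. This bound is uniform for $|\Delta|\le q_l/2$, which proves Eq.~(\ref{beat}).

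\emph{Splitting.} Let $\Phi_n\rightharpoonup\Phi$ in $H^1$ and put $r_n=\Phi_n-\Phi$. Then $r_n$ is bounded in $L^\infty$ and tends to zero locally uniformly. For each component, $|\Phi_{n,j}|^2-|\Phi_j|^2-|r_{n,j}|^2\to0$ in $L^2$, while $|r_{n,j}|^2\rightharpoonup0$ in $L^2$. Since $Q$ is a bounded quadratic form in the densities, and $A$ is a bounded quadratic form on $H^1$,
\begin{equation}
F(\Phi_n)=F(\Phi)+F(r_n)+o(1).\label{split}
\end{equation}
Likewise $\|\Phi_n\|^2=\|\Phi\|^2+\|r_n\|^2+o(1)$.

\emph{Compactness.} Let $(\alpha_n,\Phi_n)$ be as in Sec.~\ref{sec:3e}. Since $Q\ge-2F$ and $e<0$, Eq.~(\ref{GN}) shows that $\|\Phi_n\|_\infty$ is bounded below. Choose $y_n$ with $|\Phi_n(y_n)|$ bounded below. Along a subsequence, $\Phi_n(\cdot+y_n)\rightharpoonup\Phi\ne0$ and $\alpha_n+y_nq\to\alpha\in\mathbb T$.

Write $\|\Phi\|^2=\sigma N$. Equations~(\ref{scale}) and (\ref{split}) for $F_\alpha$ give $e\ge[\sigma^2+(1-\sigma)^2]e$, which forces $\sigma=1$. Then $Q(r_n)\to0$ and $F_\alpha(\Phi)\ge e$, so Eq.~(\ref{split}) gives $A(r_n)\to0$. The translated sequence thus converges in $H^1$. Its centers $-y_n$ converge by continuity of $X$, and hence $(\alpha_n,\Phi_n)$ itself converges.

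\end{document}
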